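\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Kil}{\mathcal K}
\newcommand{\area}{\mathrm{area}}

\title{Hyperbolic to anti de Sitter transitions\\ on closed three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

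\begin{document}
\maketitle

\begin{abstract}
We determine the closed orientable three-manifolds on which hyperbolic cone structures pass, through half-pipe geometry, to anti de Sitter structures with tachyons. They are the Seifert manifolds with hyperbolic base and the Anosov torus bundles, and on each of them the singular locus can be taken to be a knot. We also characterize the singular links that occur. The proof rests on a necessary and sufficient condition for a half-pipe cone structure to regenerate, which replaces the cohomological hypothesis of Danciger's regeneration theorem. We show that the theorem is false if that hypothesis is simply dropped.
\end{abstract}

\section{Introduction}

When hyperbolic cone structures on a three-manifold flatten onto a plane, one may stretch the collapsing direction by projective maps and look for a limit. Danciger \cite{Dan13} identified the geometry of such limits, called \emph{half-pipe} ($\HP$) geometry, and showed that it is also a limit of anti de Sitter ($\AdS$) geometry. A collapsing path of hyperbolic structures can therefore sometimes be continued by $\AdS$ structures. He carried this out on the unit tangent bundles of the $(2,m,m)$ triangle orbifolds, $m\geq5$. In this article we find all closed orientable manifolds, all singular links and all $\HP$ cone structures for which it can be done.

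Throughout, $N$ is a closed connected oriented three-manifold, $\Sigma=\Sigma_1\cup\dots\cup\Sigma_k$ is a nonempty link, $M=N\setminus\Sigma$, and $\omega=(\omega_1,\dots,\omega_k)$ is a list of positive weights. An \emph{$\HP$ cone structure} on $(N,\Sigma,\omega)$ is a half-pipe structure with infinitesimal cone angle $-\omega_i$ along $\Sigma_i$. A \emph{transition} on $(N,\Sigma,\omega)$ is a continuous path $\mathscr P_t$, $|t|<\delta$, of real projective structures on $N$, singular along $\Sigma$, such that
\begin{itemize}
\item for $t>0$, $\mathscr P_t$ is conjugate to a hyperbolic structure with cone angles $2\pi-\omega_it$;
\item $\mathscr P_0$ is an $\HP$ cone structure on $(N,\Sigma,\omega)$;
\item for $t<0$, $\mathscr P_t$ is conjugate to an $\AdS$ structure with tachyons of masses $\omega_it$.
\end{itemize}

\begin{Theorem}\label{thm:manifolds}
The following are equivalent.
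\begin{enumerate}
\item There is a transition on $N$ along some weighted link.
\item There is a transition on $N$ along some knot.
\item $N$ is Seifert fibered over a hyperbolic two-orbifold, or $N$ is a torus bundle over the circle with Anosov monodromy.
\end{enumerate}
\end{Theorem}

There is much freedom in the choice of the singular locus. Suppose that $N$ is Seifert fibered over $S=\HH^2/\Gamma$, which need not be orientable. A family of closed geodesics \emph{fills} $S$ if its lifts cut $\HH^2$ into compact polygons. Over a closed geodesic with lift $g\subset\HH^2$ lies the \emph{vertical surface} $(g\times\RR)/\mathrm{Stab}_{\pi_1N}(g)$, a torus or Klein bottle immersed in $N$. These notions do not depend on the hyperbolic metric.

\begin{Theorem}\label{thm:seifert}
Let $N$ be Seifert fibered over a hyperbolic orbifold $S$. Take $k$ closed geodesics with distinct images which together fill $S$. In the vertical surface over the $i$-th one, let $K_i$ be a simple closed curve, transverse to the fibers, which is not a proper power in $\pi_1N$. Then for any positive weights $\omega$ there are a link $\Sigma$, with $\Sigma_i$ homotopic to $K_i$, and a transition on $(N,\Sigma,\omega)$. As $t\to0$, the structures collapse onto the hyperbolic metric on $S$ that minimizes $\sum\omega_iL_i$, where $L_i$ is the geodesic length of the projection of $K_i$.
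\end{Theorem}

When $S$ is orientable, the case $k=1$ lists exactly the homotopy classes of knots that occur. Theorem~\ref{thm:equilibrium} characterizes the weighted links themselves, in any of these Seifert manifolds, by an explicit system of equations. For torus bundles the answer is simpler.

\begin{Theorem}\label{thm:sol}
Let $N$ be an Anosov torus bundle. There is a transition on $(N,\Sigma,\omega)$ if and only if, up to homeomorphism, $N$ is the mapping torus of a linear map and $\Sigma$ is a union of closed orbits of the suspension flow. The weights are arbitrary.
\end{Theorem}

\subsection{Regeneration of cone and tachyon structures}

The holonomy of an $\HP$ cone structure has the form
\[
\rho_{\HP}=(1+\sigma z)\rho_0:\pi_1M\to\PGL(2,\RR[\sigma]/\sigma^2),
\]
where $\rho_0$ takes values in $\PGL(2,\RR)$ and $z$ is a cocycle with values in $\g=\mathfrak{sl}(2,\RR)_{\Ad\rho_0}$. Danciger's regeneration theorem \cite[Theorem 1.2]{Dan13} produces a transition when $\Sigma$ is a knot and $H^1(\pi_1M,\g)=\RR$. We will see that, among Seifert manifolds, this hypothesis holds only when the base is a sphere with three cone points.

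Under $\rho_{\HP}$, the meridian of $\Sigma_i$ translates along the axis of the longitude by the amount $\sigma\omega_i$. Call the structure \emph{balanced} if $\rho_{\HP}$ lifts to a representation into $\PGL(2,\RR[\sigma]/\sigma^3)$ with the same property.

\begin{Theorem}\label{thm:regen}
For an $\HP$ cone structure $\mathscr H$ on $(N,\Sigma,\omega)$, the following are equivalent.
\begin{enumerate}
\item There is a transition with $\mathscr P_0=\mathscr H$.
\item The holonomy of $\mathscr H$ is a limit, in $\PGL(4,\RR)$, of conjugates of holonomies of hyperbolic cone structures on $(N,\Sigma)$.
\item The same holds with $\AdS$ tachyon structures in place of hyperbolic cone structures.
\item $\mathscr H$ is balanced.
\end{enumerate}
If $\Sigma$ is a knot, these conditions hold if and only if $[z\cup z]=0$ in $H^2(\pi_1M,\g)$.
\end{Theorem}

\begin{Corollary}\label{cor:flex}
If $N$ is an Anosov torus bundle, or is Seifert fibered over a hyperbolic sphere with three cone points, then every $\HP$ cone structure on $N$ belongs to a transition. Every other manifold in Theorem~\ref{thm:manifolds} has an $\HP$ cone structure, singular along a knot, that is a limit neither of hyperbolic cone structures nor of $\AdS$ tachyon structures.
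\end{Corollary}

The main task is thus to construct balanced structures. On a Seifert manifold we show that they are the embedded critical points of an energy, whose variables are a link and a connection on the fibration. The energy has a concave corner wherever two crossing strands of the link collide. A minimizer therefore avoids such collisions, and this leads to Theorem~\ref{thm:seifert}.

\subsection{Some context}

Apart from \cite{Dan13}, we know of two earlier constructions of transitions on closed three-manifolds. Danciger \cite{Dan14} used ideal triangulations to treat Anosov torus bundles, with $\Sigma$ the orbit of the origin; the hyperbolic side had been studied by Heusener, Porti and Su\'arez \cite{HPS01}. Diaf \cite{Dia23} doubled convex cores to treat the product of a surface and a circle, with $\Sigma$ a pair of filling multicurves. He also allows punctures, which we do not. In related work, Kozai \cite{Koz16} used $\HP$ geometry to regenerate hyperbolic cone structures on certain pseudo-Anosov mapping tori.

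The role of the length-minimizing metric on the base was discovered by Hodgson \cite{Hod86}. Porti \cite{Por13} regenerated hyperbolic cone structures from that metric, for orbifolds fibering over a polygon, and the duality argument in Proposition~\ref{prop:local} is close to his. The same metric governs convex cores with small bending \cite{Bon05,Ser05,BS12}, and our use of its nondegeneracy resembles Bonahon's argument in \cite{Bon05}. The function of Lemma~\ref{lem:length} comes from the bending construction of \cite{Mes07,BF20}. The first term of our energy is the Maxwell term familiar from Kaluza--Klein reduction, and the rearrangement in Section~\ref{s:embedded} is borrowed from Aubry--Mather theory \cite{Ban88}.

Like \cite{Dan13}, this paper is about regeneration. We do not prove that every collapsing family of cone manifolds has an $\HP$ limit, and we do not consider weights of mixed sign.

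\bigskip
\noindent{\bf Organization of the paper.} Section~\ref{s:prelim} collects background. Theorem~\ref{thm:regen} is proved in Section~\ref{s:regen}. Section~\ref{s:balanced} describes balanced structures on Seifert manifolds, and Section~\ref{s:exist} constructs them. Section~\ref{s:sol} treats torus bundles and completes the proof of Theorem~\ref{thm:manifolds}. Section~\ref{s:flex} proves Corollary~\ref{cor:flex}.

\section{Preliminaries}\label{s:prelim}

\subsection{Half-pipe geometry}

The following is taken from \cite[\S\S3, 4.5, 5.1]{Dan13}. Let $\HH^2$ be the hyperboloid $-x_0^2+x_1^2+x_2^2=-1$, $x_0>0$, oriented by $dx_1\wedge dx_2$. Let $\Lin$ be the span of $x_0,x_1,x_2$; its elements are the \emph{linear functions}. Their restrictions to a unit speed geodesic are the solutions of $f''=f$. For an oriented geodesic, $n\in\Lin$ denotes the hyperbolic sine of the signed distance, positive on the right.

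For $a\in\mathfrak{sl}(2,\RR)$, let $f_a(x)$ be the rate at which the Killing field $a$ rotates at $x$. The map $a\mapsto f_a$ is an isomorphism onto $\Lin$. It sends the unit infinitesimal translation along a geodesic to $n$. Let $\epsilon:\PGL(2,\RR)\to\{\pm1\}$ be the orientation character. Half-pipe space is $\HH^2\times\RR$, embedded in $\RR\mathrm P^3$ by $(x,h)\mapsto[x:h]$. Its orientation preserving group $G_{\HP}=\PGL(2,\RR[\sigma]/\sigma^2)$ acts by
\[
\gamma\cdot(x,h)=(\gamma x,\epsilon(\gamma)h)\quad\text{for }\gamma\in\PGL(2,\RR),\qquad(1+\sigma a)\cdot(x,h)=(x,h+f_a(x)).
\]

Put $q_t=-x_0^2+x_1^2+x_2^2+t|t|x_3^2$. The forms $q_1$ and $q_{-1}$ define $\HH^3$ and $\AdS^3$, and the rescaling $\mathrm{diag}(1,1,1,|t|^{-1})$ conjugates their groups to the group of $q_t$. We write an orientation preserving isometry as a pair $(\gamma^+,\gamma^-)$ of elements of $\PGL(2,\CC)$. The two are complex conjugate for $\HH^3$. For $\AdS^3$ they are real, with determinants of the same sign. Set $s=\sqrt{-1}\,t$ if $t>0$ and $s=|t|$ if $t<0$. As $t\to0$, the rescaled isometries $(\gamma_t^+,\gamma_t^-)$ converge to $(1+\sigma a)\gamma$ exactly when
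\begin{equation}\label{eq:rescale}
\gamma_t^\pm=\exp(\pm sa_t)\gamma_t,\qquad a_t\to a\text{ in }\mathfrak{sl}(2,\RR),\quad\gamma_t\to\gamma\text{ in }\PGL(2,\RR).
\end{equation}

\subsection{Infinitesimal cone singularities}

A \emph{height function} of an $\HP$ structure is the coordinate $h$ of an oriented chart. Once the coordinate $x$ is fixed, it is unique up to adding a linear function. We use the slit model of \cite[\S4.2]{Dan13} for the singularity. Near a point of $\Sigma_i$ there are continuous coordinates $(x,h)$ in which $\Sigma_i=\{n=0,\ h=f\}$ for some $f\in\Lin$ and, with $n_+=\max(n,0)$,
\begin{equation}\label{eq:model}
\begin{aligned}
h&\ \text{ is a height function off }\{n=0,\ h\leq f\},\\
h-\omega_in_+&\ \text{ is a height function off }\{n=0,\ h\geq f\}.
\end{aligned}
\end{equation}

If $b\in\PGL(2,\CC)$ has positive translation length, let $\nu(b)$ be the unit infinitesimal translation along its oriented axis. This is analytic in $b$, so it is also defined over the rings $\RR[\sigma]/\sigma^j$. Choose a longitude $b_i$ of $\Sigma_i$. By \eqref{eq:model}, the meridian $m_i$ can be oriented so that
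\begin{equation}\label{eq:meridian}
\rho(m_i)=\exp\big(u_i\,\nu(\rho(b_i))\big)
\end{equation}
holds for $\rho=\rho_{\HP}$ and $u_i=\sigma\omega_i$. The pairs $(m_i,b_i)$ then all have the same intersection sign on the boundary of the link exterior. The structure is balanced if $\rho_{\HP}$ has a lift $\rho$ to $G_2=\PGL(2,\RR[\sigma]/\sigma^3)$ which satisfies \eqref{eq:meridian} with $u_i=\sigma\omega_i$.

\begin{Proposition}[{\cite[\S\S4.3--4.4]{Dan13}}]\label{prop:open}
Let $\varrho_t:\pi_1M\to\PGL(4,\RR)$, $t\geq0$, be a smooth path starting at the holonomy of an $\HP$ cone structure $\mathscr H$. Suppose that for each $i$ there is a projective line, moving smoothly from the axis of $\Sigma_i$, which $\varrho_t(b_i)$ preserves and $\varrho_t(m_i)$ fixes pointwise. Then for small $t$ the $\varrho_t$ are the holonomies of a continuous path of projective structures with cone-like singularities, starting at $\mathscr H$. If $\varrho_t$ preserves $q_t$, preserves $q_{-t}$, or takes values in $G_{\HP}$, then these are respectively rescaled hyperbolic cone structures, rescaled $\AdS$ tachyon structures, or $\HP$ cone structures.
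\end{Proposition}

This is stated in \cite{Dan13} for knots. The argument is carried out in a tubular neighborhood of the knot, and applies to each component of a link separately.

\subsection{Transversely hyperbolic foliations}

Write $\Pi=\pi_1N$. By \eqref{eq:model}, the coordinate $x$ of an $\HP$ cone structure extends over $\Sigma$. So $\rho_0$ factors through $\Pi$, and there is a $\rho_0$-equivariant map $D_0:\widetilde N\to\HH^2$. Interpolating between the two functions in \eqref{eq:model} gives a smooth structure in which $D_0$ is a submersion. Thus $N$ has a transversely hyperbolic foliation. Each lift of $\Sigma_i$ maps homeomorphically onto a geodesic, so $\rho_0(b_i)$ has positive translation length.

\begin{Proposition}\label{prop:foliation}
One of the following holds.
\begin{itemize}
\item[(S)] The group $\Gamma=\rho_0(\Pi)$ is discrete and $D_0$ induces a Seifert fibration $N\to S=\HH^2/\Gamma$.
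\item[(T)] There are coordinates $(\xi,\eta,y)\in\RR^2\times\RR_{>0}$ on $\widetilde N$ in which $D_0=(\xi,y)$, in the upper half-plane model. The group $\Pi$ is generated by a lattice $\Lambda$ of translations of $\RR^2$ and a map $(\xi,\eta,y)\mapsto(\lambda\xi,\lambda^{-1}\eta,|\lambda|y)$ normalizing it, with $|\lambda|\neq1$.
\end{itemize}
\end{Proposition}

\begin{proof}
Thurston \cite[Theorem 4.9 and its proof]{Thu80} shows that $D_0$ is a fibration over $\HH^2$ with fiber $\RR$, and that either (S) holds or $N$ is a torus bundle; see also \cite{Car84,Eps84}. We recall how the coordinates arise in the second case.

The group $\rho_0(\Pi)$ is solvable and acts cocompactly on $\HH^2$. Hence it is conjugate to a group of affine maps of the $\xi$-line, with no common fixed point and not all isometries. The normal subgroup $\Lambda\cong\ZZ^2$ must act nontrivially by translations. So the multiplier $\lambda$ of the remaining generator is an eigenvalue of the monodromy, and $\Pi$ has an action as in (T) inducing $\rho_0$.

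Use a partition of unity to choose a function $\eta$ on $\widetilde N$ that makes $(D_0,\eta)$ equivariant. Both actions are proper and cocompact. Therefore, for large $R$, the function $\eta$ takes different values at the two ends of every leaf segment of length $2R$. Replace $\eta$ by its average over the centered leaf segments of this length. It becomes strictly monotone on leaves, and $(D_0,\eta)$ becomes a homeomorphism.
\end{proof}

\subsection{Length functions}\label{s:lengths}

In case (S), let $L_i$ be the length function of $\rho_0(b_i)$ on the Teichm\"uller space $\mathcal T(S)$, and put $L_\omega=\sum\omega_iL_i$. Normalize the invariant form on $\g$ so that $\langle\nu,\nu\rangle=1$. For a cocycle $w$ at a representation $\rho$, we have \cite{Gol86}
\begin{equation}\label{eq:dL}
dL_i(w)=\langle\nu(\rho(b_i)),w(b_i)\rangle .
\end{equation}

Fix a torsion-free, orientation preserving normal subgroup $\Gamma'\subset\Gamma$ of finite index. Put $S'=\HH^2/\Gamma'$ and $\Delta=\Gamma/\Gamma'$. Let $N'$ be the corresponding cover of $N$, a circle bundle over $S'$. On $\mathcal T(S')$, every geodesic length function has positive definite Weil--Petersson Hessian \cite{Wol87,Wol12}. The weighted length of a filling system is proper \cite{Ker83,Bon88}, and by geodesic convexity \cite{Wol87} its minimum is its only critical point. The space $\mathcal T(S)$ is the fixed set of $\Delta$ in $\mathcal T(S')$. It follows that every critical point of $L_\omega$ is nondegenerate. If the curves fill, there is exactly one, it is the minimum, and it is also critical for the lifted system on $\mathcal T(S')$.

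\section{Regeneration theory: balanced structures}\label{s:regen}

Let $\rho_0$ be as in (S) or (T). Put $d=\dim\mathcal T(S)$ in case (S) and $d=0$ in case (T).

\subsection{The representation variety}

\begin{Lemma}\label{lem:cohomology}
We have $H^0(N;\g)=0$ and $\dim H^1(N;\g)=d$. In case (S) every cocycle on $\Pi$ factors through $\Gamma$.
\end{Lemma}

\begin{proof}
The image of any finite index subgroup of $\Pi$ contains translations along distinct axes, so it fixes no nonzero vector of $\g$. In case (S), the regular fiber is central in a subgroup of index at most two. The value of a cocycle on the fiber is fixed by that subgroup, hence is zero. So $H^1(N;\g)=H^1(\Gamma,\g)$, which is the tangent space to $\mathcal T(S)$ \cite{Wei64}.

In case (T), identify $\g$ with the span of $\partial_\xi,\xi\partial_\xi,\xi^2\partial_\xi$. Since $\Lambda$ acts unipotently, $H^*(\Lambda,\g)$ is computed by the constant $\g$-valued forms on $\RR^2$, with differential $d\xi\wedge\operatorname{ad}\partial_\xi$. So $H^0(\Lambda,\g)$ is spanned by $\partial_\xi$, and $H^1(\Lambda,\g)$ by $d\eta\otimes\partial_\xi$ and $d\xi\otimes\xi^2\partial_\xi$. The monodromy multiplies these classes by $\lambda$, $\lambda^2$ and $\lambda^{-2}$. None of these numbers is $1$, and the Wang sequence gives $H^1(N;\g)=0$.
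\end{proof}

Let $\tau\in\CC^d$ be complexified analytic coordinates on $\mathcal T(S)$, centered at $\rho_0$. In the next statement, $\Sigma$ is any link for which the $\rho_0(b_i)$ have positive translation length, and the pairs $(m_i,b_i)$ all have the same intersection sign.

\begin{Proposition}\label{prop:local}
Up to conjugation by elements near the identity, the representations $\pi_1M\to\PGL(2,\CC)$ near $\rho_0$ are parametrized analytically by the zeros of an analytic germ $\Phi:(\CC^k\times\CC^d,0)\to\CC^d$ of the form
\[
\Phi(u,\tau)=\sum_iu_i\,dL_i(\tau)+O(|u|^2).
\]
Here $u$ is defined by \eqref{eq:meridian}. The parametrization commutes with complex conjugation, and it is also valid over the rings $\RR[\sigma]/\sigma^j$.
\end{Proposition}

\begin{proof}
Write $G=\PGL(2,\CC)$. Choose a Heegaard splitting $N=H\cup H'$ of genus $r$ in which $H$ is a regular neighborhood of the union of $\Sigma$ and some arcs. Then $\pi_1(H\setminus\Sigma)$ is the free product of the groups $\langle m_i,b_i\rangle\cong\ZZ^2$ and a free group on generators $b_{k+1},\dots,b_r$. By \eqref{eq:meridian}, its representations near $\rho_0$ are parametrized by $u$ and by $(\rho(b_j))\in G^r$. Since $H^0(N;\g)=0$, conjugation on $G^r$ has a local slice $Y$ of dimension $3r-3$ at $\rho_0$. Choose coordinates $(\tau,\tau')$ on $Y$ so that $\{\tau'=0\}$ is the complexified Teichm\"uller space, or the point $\rho_0$ when $d=0$. We make all choices over $\RR$.

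Let $\alpha_j,\beta_j$ be standard generators of $\pi_1\partial H$, with the $\beta_j$ bounding discs in $H'$. The representations of $\pi_1M$ are the zeros of
\[
R:\CC^k\times Y\to\g_\CC^r,\qquad R(\rho)=(\log\rho(\beta_j))_j.
\]
These equations are dependent. The analytic function $\log\prod_j[\rho(\alpha_j),\exp X_j]$ vanishes at $X=0$, so it equals $C(\rho,X)X$ for an analytic matrix $C$, and
\[
C(\rho,0)X=\sum_j(\Ad\rho(\alpha_j)-1)X_j.
\]
This map is onto at $\rho_0$, because the $\alpha_j$ generate $\Pi$ and $H^0(N;\g)=0$. By the surface relation, $R$ is a section of the analytic vector bundle $\mathcal E=\ker C(\rho,R(\rho))$, which has rank $3r-3$.

Consider a point $\rho$ with $u=0$ and $\tau'=0$, and take cohomology with coefficients twisted by $\rho$. The map $\zeta\mapsto(\zeta(\beta_j))_j$ identifies $\mathcal E_\rho$ with $H^1(\partial H)/H^1(H')$. It identifies the derivative of $R$ along $Y$ with restriction from $H^1(H)$. By Mayer--Vietoris, this derivative has kernel $H^1(N)$ and cokernel $H^2(N)$. The kernel contains the tangent space to $\{\tau'=0\}$, and equals it by Lemma~\ref{lem:cohomology} and semicontinuity. By Poincar\'e duality, the cokernel is dual to the kernel under the pairing $\int_{\partial H}\langle\zeta\cup w\rangle$.

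The derivative $\partial R/\partial u_i$ is the image of the cocycle $\zeta$ on $H\setminus\Sigma$ which takes the value $\nu(\rho(b_i))$ on $m_i$ and vanishes on the other generators. In $H\setminus\Sigma$, the surface $\partial H$ is homologous to the union of the peripheral tori. Hence for $w\in H^1(N)$,
\[
\int_{\partial H}\langle\zeta\cup w\rangle=\pm\langle\nu(\rho(b_i)),w(b_i)\rangle=\pm dL_i(w),
\]
with a sign independent of $i$. Orient $\partial H$ to make the sign positive.

Split $\mathcal E=\mathcal E_1\oplus\mathcal E_2$ so that, along $\{u=0,\tau'=0\}$, the summand $\mathcal E_2$ is the image of the derivative along $Y$. Trivialize $\mathcal E_1$ by extending the above duality. The implicit function theorem solves $R_2=0$ by $\tau'=\tau'(u,\tau)$, with $\tau'(0,\tau)=0$. Put $\Phi(u,\tau)=R_1(u,\tau,\tau'(u,\tau))$. Then $\Phi(0,\tau)=0$. Since $\partial R_1/\partial\tau'$ vanishes along $\{u=0,\tau'=0\}$, we also get $\partial_{u_i}\Phi(0,\tau)=dL_i(\tau)$. Every step is an analytic identity, so it can be evaluated at nilpotent arguments.
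\end{proof}

\subsection{Proof of the regeneration theorem}\label{s:proof-regen}

\begin{proof}[Proof of Theorem~\ref{thm:regen}]
The representation $\rho_{\HP}$ has coordinates $(u,\tau)=(\sigma\omega,\sigma\tau_1)$ for some $\tau_1\in\RR^d$. The equation $\Phi=0$ modulo $\sigma^2$ reads
\begin{equation}\label{eq:critical}
dL_\omega(0)=0.
\end{equation}
For $\omega'$ near $\omega$, write $\Phi(s\omega',\tau)=s\Psi(s,\omega',\tau)$. Then $\Psi$ is analytic and $\Psi(0,\omega',\tau)=dL_{\omega'}(\tau)$. The critical point \eqref{eq:critical} is nondegenerate, so the equation $\Psi=0$ has a unique local solution $\tau=\hat\tau(s,\omega')$. Put $\tau_*=\partial_s\hat\tau(0,\omega)$. We show that each of the four conditions is equivalent to
\begin{equation}\label{eq:star}
\tau_1=\tau_*.
\end{equation}

\medskip
\noindent{\bf Consequences of \eqref{eq:star}.}
Let $\rho_s$ be the representation with coordinates $(s\omega,\hat\tau(s,\omega))$. It is real for real $s$. After conjugation by a real analytic path, its $1$-jet at $s=0$ is $\rho_{\HP}$. Its $2$-jet then proves (4).

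The pair $(\rho_s,\rho_{-s})$ acts on $\HH^3$ for $s=\sqrt{-1}\,t$ and on $\AdS^3$ for $s=|t|$. By \eqref{eq:rescale}, the rescaled representations converge to $\rho_{\HP}$ from both sides, and on each side they are analytic in $t$. An analytic conjugation, real for real $s$, makes the axis of $\rho_s(b_i)$ constant. So the peripheral groups have invariant lines which move smoothly after rescaling. By \eqref{eq:meridian}, the meridian acts as a rotation or a boost about this line, of size $\omega_i|t|$. Proposition~\ref{prop:open} gives the structures $\mathscr P_t$. Since they converge to $\mathscr H$, the cone angles are $2\pi-\omega_it$ and the masses are $\omega_it$. This proves (1), and hence (2) and (3).

\medskip
\noindent{\bf Condition (4) implies \eqref{eq:star}.}
The lift has coordinates $(\sigma\omega,\sigma\tau_1+\sigma^2\tau_2)$ and satisfies $\sigma\Psi=0$ modulo $\sigma^3$. So $\Psi(\sigma,\omega,\sigma\tau_1)=0$ modulo $\sigma^2$, which is \eqref{eq:star}.

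\medskip
\noindent{\bf Condition (2) or (3) implies \eqref{eq:star}.}
First we check that every quadratic form preserved by $\rho_{\HP}$ is a multiple of $q_0$. Invariance under a meridian $x_3\mapsto x_3+\omega_in$ forces the form to be independent of $x_3$. Invariance under a translation with axis $\{n=0\}$ then puts it in the span of $q_0$ and $n^2$. Two translations with distinct axes give the claim.

Thus the nondegenerate forms preserved by the approximating representations converge to $q_0$, after scaling. After conjugations tending to the identity, they are the forms $q_{t_j}$ for a sequence $0\neq t_j\to0$. Let $s_j$ correspond to $t_j$. Undoing the rescaling gives pairs $(\rho_j^+,\rho_j^-)$ converging to $\rho_0$. By \eqref{eq:rescale}, their coordinates satisfy
\[
\frac{u_j^+-u_j^-}{2s_j}\to\omega,\qquad\frac{\tau_j^+-\tau_j^-}{2s_j}\to\tau_1.
\]
A meridian has a fixed point in $\HH^3$ or $\AdS^3$, so its two components are conjugate. Hence the entries of $u_j^+$ and $u_j^-$ agree up to sign. As all $\omega_i\neq0$, we get $u_j^-=-u_j^+$ for large $j$. So $u_j^\pm=\pm s_j\omega^{(j)}$ with $\omega^{(j)}\to\omega$. Since $s_j\neq0$, the equation $\Phi=0$ gives $\tau_j^\pm=\hat\tau(\pm s_j,\omega^{(j)})$. The second limit is therefore $\tau_*$.

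\medskip
Finally, let $\Sigma$ be a knot. The class $[z\cup z]$ vanishes exactly when $\rho_{\HP}$ has some lift to $G_2$ \cite{Gol84}. Such a lift has $u=\omega\sigma+c\sigma^2$ for some $c\in\RR$. The ring automorphism $\sigma\mapsto\sigma-c\sigma^2/\omega$ removes the second term.
\end{proof}

\section{Balanced structures on Seifert manifolds}\label{s:balanced}

We now assume case (S) and translate the balancing condition into geometry.

\subsection{One-forms on half-pipe space}

For functions $f,f'$ write $\{f,f'\}=f\,df'-f'\,df$. The forms $\{f,f'\}$ with $f,f'\in\Lin$ span a space $\Kil\cong\Lambda^2\Lin$, consisting of the duals of the Killing fields of $\HH^2$. Define a pairing of $\Lin$ with $\Kil$ by $\det(f,\{f',f''\})=\det(f,f',f'')$, in the basis $x_0,x_1,x_2$. For $f\neq0$, we have $\det(f,\kappa)=0$ if and only if $\kappa\in\{f,\Lin\}$. Computing at the point $(1,0,0)$ gives
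\begin{equation}\label{eq:identities}
d(f^{-2}\kappa)=2\det(f,\kappa)f^{-3}\,\area,\qquad\kappa(\dot g)=-\det(n,\kappa),
\end{equation}
where $\dot g$ is the unit tangent to the oriented geodesic $\{n=0\}$.

The Lie bracket $\Lambda^2\g\to\g$ is an isomorphism. So the rule $\kappa_{[a,a']}=\{f_a,f_{a'}\}$ defines an isomorphism $a\mapsto\kappa_a$ from $\g$ to $\Kil$. To an element $X=a+\sigma a'$ of the Lie algebra of $G_{\HP}$ we attach the one-form
\[
B_X=\{f_a,h\}+\kappa_{a'}.
\]
The map $X\mapsto B_X$ is injective and $G_{\HP}$-equivariant. Equivariance under $\PGL(2,\RR)$ is clear. The element $1+\sigma e$ sends $X$ to $X+\sigma[e,a]$, and it pushes $B_X$ forward to $\{f_a,h-f_e\}+\kappa_{a'}=B_X+\kappa_{[e,a]}$. In particular, the unit translation along the line $\{n=0,\ h=f\}$ corresponds to $\{n,h-f\}$.

\subsection{The length of the fibers}

Let $\widehat N\to\HH^2$ be the circle bundle obtained by dividing $\widetilde N$ by the regular fiber. Suppose that the components of $\Sigma$ project to closed geodesics. We call their lifts to $\widehat N$ \emph{strands}. From now on $i$ and $j$ also index strands, each carrying the weight of its component.

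Every strand is a section over a geodesic of $\HH^2$. These geodesics form a locally finite family of \emph{lines}, which cut $\HH^2$ into closed convex \emph{faces}, with \emph{edges} and \emph{vertices}. Let $\omega_g$ be the total weight of the finitely many strands over a line $g$. The preimage of an open edge is a \emph{wall}. For an oriented edge in $g$, we always write $P$ for the face on the left and $P'$ for the face on the right, so that $n\geq0$ on $P'$.

\begin{Lemma}\label{lem:length}
Suppose that the geodesics fill and that $S$ minimizes $L_\omega$. There is a unique $\Gamma$-invariant function $\ell$ on $\HH^2$ that agrees on each face $P$ with a linear function $\ell_P$ and satisfies
\begin{equation}\label{eq:bend}
\ell_{P'}=\ell_P-\omega_gn
\end{equation}
at every edge. It is positive.
\end{Lemma}

\begin{proof}
Fix a face $P_0$. Put $\ell^0(x)=-\sum\omega_g|n_g(x)|$, summed over the lines that separate $P_0$ from $x$. This function satisfies \eqref{eq:bend}. The cocycle $\gamma\mapsto\gamma_*\ell^0-\ell^0\in\Lin\cong\g$ on $\Gamma'$ counts intersections with the twisted cycle formed by the weighted geodesics of $S'$ and their unit translations. By \eqref{eq:dL}, its cup product with $w\in H^1(S';\g)$ is, up to sign, the derivative of the weighted length along $w$. This derivative is zero, so the cocycle is a coboundary. Adding a linear function to $\ell^0$ therefore gives a $\Gamma'$-invariant solution $\ell$. It is unique because $\Gamma'$ fixes no nonzero linear function, and so it is $\Gamma$-invariant.

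By \eqref{eq:bend}, $\ell=\min_P\ell_P$. Thus $\ell/x_0$ is concave on the Klein disc. It tends to zero at the boundary because $\ell$ is bounded, and it is not identically zero. Hence it is positive.
\end{proof}

Now suppose that we are given an $\HP$ cone structure. Consider an oriented edge with $r$ strands over it, and a point $q\notin\Sigma$ of its wall. Number the strands in the order in which they are met going up from $q$. Let $\mathsf m_j$ be the meridian of strand $j$, reached from $q$ through the side of $P$ and oriented so that its holonomy is $h\mapsto h+\omega_jn$. Let $\phi_P$ and $\phi_{P'}$ be the upward fiber loops on the two sides, based at $q$. The preimage of a short arc across the edge is an annulus with $r$ punctures, and in it
\begin{equation}\label{eq:relation}
\phi_P=\mathsf m_r\cdots\mathsf m_1\,\phi_{P'}.
\end{equation}
To check the order, work in $\widetilde M$. The lifted region over $P$ is bounded by strips $W_0\ni q,W_1,\dots$, separated by lifts of the strands. The region over $P'$ which meets it along $W_0$ is bounded by strips $W_0,W_1',\dots$. Inductively $\mathsf m_j\cdots\mathsf m_1W_j'=W_j$, and we have $W_r=\phi_PW_0$ and $W_r'=\phi_{P'}W_0$.

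\begin{Lemma}\label{lem:necessary}
For an $\HP$ cone structure, the geodesics fill, $S$ minimizes $L_\omega$, and the length of the fibers of $\widehat N$, measured by height functions, is the function $\ell$ of Lemma~\ref{lem:length}.
\end{Lemma}

\begin{proof}
The fiber length is continuous, positive and $\Gamma$-invariant. Over $P$ it is the linear function $\ell_P$ by which $\phi_P$ translates, and \eqref{eq:relation} gives \eqref{eq:bend}. The stabilizer of a face acts cocompactly on it. If $P$ were unbounded, the stabilizer would contain a translation, whose axis lies in $P$. The invariant linear function $\ell_P$ would vanish on this axis, which is impossible. So the geodesics fill, and \eqref{eq:critical} shows that $S$ is the minimum.
\end{proof}

\subsection{The equation at a wall}

Keep the notation above, and let $h$ be a height function near $q$. Along the edge, let $f_j$ be the height at which strand $j$ is first met above $q$, and put
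\[
\mu_j=f_j-\ell/2.
\]
This is the height midway between the passages of strand $j$ below and above $q$. It is the restriction of a linear function, and $\{n,\mu_j\}\in\Kil$ does not depend on the extension chosen.

\begin{Proposition}\label{prop:wall}
An $\HP$ cone structure is balanced if and only if there are one-forms $B_P$ over the faces with the following properties.
\begin{enumerate}
\item For every height function $h$ over $P$, the form $\kappa_P(h)=B_P-\{\ell_P,h\}$ lies in $\Kil$.
\item $\gamma_*B_P=\epsilon(\gamma)B_{\gamma P}$ for all $\gamma\in\Gamma$.
\item For every point $q\notin\Sigma$ of a wall and every height function $h$ near $q$,
\begin{equation}\label{eq:wall}
\kappa_{P'}(h)=\kappa_P(h)+\sum_j\omega_j\{n,\mu_j\}.
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
The elements of $G_2$ which are trivial modulo $\sigma$ are the $\exp(\sigma X)$, with $X$ in the Lie algebra of $G_{\HP}$. Conjugation acts on $X$ through $G_{\HP}$, and
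\[
\exp(\sigma X)\exp(\sigma X')=\exp\sigma\big(X+X'+\tfrac\sigma2[X,X']\big).
\]
So a lift of the holonomy of $\phi_P$ is the same thing as a form $B_P$ satisfying (1). The lift of $\mathsf m_j$ required for balancing corresponds to $\omega_j\{n,h-f_j\}$, and these $r$ lifts commute. Relation \eqref{eq:relation} therefore lifts if and only if
\[
B_P=\sum_j\omega_j\{n,h-f_j\}+B_{P'}+\tfrac12\omega_g\{n,\ell_{P'}\}.
\]
By \eqref{eq:bend}, this is \eqref{eq:wall}. A balanced structure thus provides the forms $B_P$. They satisfy (2) because $\gamma$ carries $\phi_P$ to $\phi_{\gamma P}^{\epsilon(\gamma)}$.

For the converse, define an \emph{extension} over an open set $U\subset N$ to be a flat $G_2$-bundle on $U\setminus\Sigma$, lifting the holonomy bundle, in which small meridians have the required holonomy. The kernel of $G_2\to G_{\HP}$ is the abelian group $\sigma^2\g$. Over a ball that meets $\Sigma$ in at most one unknotted arc, an extension exists and is unique up to isomorphism. Its automorphisms are the parallel sections of $\g$ over the ball. Comparing local extensions on triple overlaps gives a \v Cech class $o\in H^2(N;\g)$. The pullback of $o$ to an open subset of a cover of $N$ vanishes exactly when that subset carries an extension. We must show that $o=0$.

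Let $V\subset N'$ be the union of the fibers over the vertices of $S'$, and put $N^\circ=N'\setminus V$. By van Kampen's theorem, the fundamental group of the link complement in $N^\circ$ is generated by the loops $\phi_P$, the meridians over the edges, and stable letters for the graph dual to the faces. There is one relation \eqref{eq:relation} for each edge. Lift $\phi_P$ using $B_P$, lift the meridians as required, and lift the stable letters arbitrarily. The relations hold by \eqref{eq:wall}. So $o$ vanishes on $N^\circ$.

The map $H^2(N;\g)\to H^2(N';\g)$ is injective by transfer. By duality, the kernel of $H^2(N';\g)\to H^2(N^\circ;\g)$ is the image of $H_1(V;\g)\to H_1(N';\g)$. The last map is dual to the restriction $H^1(N';\g)\to H^1(V;\g)$, which is zero by Lemma~\ref{lem:cohomology}. Hence $o=0$.
\end{proof}

\subsection{Equilibria: the defining equations}

We now describe balanced structures without reference to $\HP$ charts. Suppose given weighted free homotopy classes in $N$ whose projections are closed geodesics filling $S$. Give $S$ the metric that minimizes $L_\omega$, and let $\ell$ be as in Lemma~\ref{lem:length}. Choose coordinates $\widehat N=\HH^2\times\RR/\ZZ$ in which $\Gamma$ acts by
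\begin{equation}\label{eq:action}
\gamma(x,\theta)=(\gamma x,\epsilon(\gamma)\theta+t_\gamma(x)),
\end{equation}
where $t_\gamma$ is continuous, and smooth on each face.

A \emph{configuration} $(\Sigma,A)$ consists of the following data.
\begin{itemize}
\item Closed curves $\Sigma_i$ in the given classes, lying over the geodesics. Their strands are graphs of continuous, piecewise smooth functions $\theta_j$. They are allowed to intersect.
\item A connection $A$ with $\gamma^*A=\epsilon(\gamma)A$. Over each face, $A-d\theta$ is a smooth one-form on that face. The forms on adjacent faces have the same pullback to their common edge.
\end{itemize}
Write $dA=F\,\area$ on the faces, parametrize the strands by arclength in $\HH^2$, and put
\[
c=\tfrac12\ell^3F,\qquad p_j=\ell^2A(\dot\Sigma_j).
\]
For strands $i,j$ over a vertex $v$, let $\alpha_{ij}\in[0,\pi/2]$ be the angle between their lines. Let $\theta_{ij}\in[0,1)$ be the fractional part of $\theta_i(v)-\theta_j(v)$.

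\begin{Definition}
An \emph{equilibrium} is a configuration in which $\Sigma$ is embedded and the following hold.
\begin{itemize}
\item[(E1)] $c$ is a constant $c_P$ on each face, and each $p_j$ is constant over each edge.
\item[(E2)] At each oriented edge, $c_{P'}-c_P=\sum_j\omega_jp_j$, summed over the strands over the edge.
\item[(E3)] When a strand $i$ passes over a vertex $v$, the value of $p_i$ increases by
\[
J_i(v)=\ell(v)\sum_j\omega_j\sin\alpha_{ij}\,\big(\theta_{ij}-\tfrac12\big),
\]
summed over the other strands over $v$.
\end{itemize}
\end{Definition}

\begin{Theorem}\label{thm:equilibrium}
Let $N$ be Seifert fibered over a hyperbolic orbifold. There is a transition on $(N,\Sigma,\omega)$ if and only if, in some coordinates \eqref{eq:action}, $\Sigma$ is the link of an equilibrium with weights $\omega$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:regen}, we must compare equilibria with balanced structures. We begin with a computation. Suppose that over $P$ we have $\ell^2A=\{\ell_P,h\}+\kappa$ with $\kappa\in\Kil$, that is, $A=d(h/\ell)+\ell^{-2}\kappa$. By \eqref{eq:identities},
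\begin{equation}\label{eq:cp}
c=\det(\ell_P,\kappa),\qquad p_j=\ell f_j'-f_j\ell'+\kappa(\dot g),
\end{equation}
where $f_j$ is the value of $h$ along strand $j$. Since $\ell''=\ell$ and $\kappa(\dot g)$ is constant, $p_j$ is constant over an edge if and only if $f_j$ is linear there. In that case put $\kappa'=\kappa+\sum\omega_j\{n,\mu_j\}$. Then \eqref{eq:bend} and \eqref{eq:identities} give
\begin{equation}\label{eq:jump}
\det(\ell_{P'},\kappa')=c_P-\sum_j\omega_j\det\big(n,\kappa+\{\ell_P,\mu_j\}\big)=c_P+\sum_j\omega_jp_j.
\end{equation}

Now let $(\Sigma,A)$ be an embedded configuration satisfying (E1) and (E2). We build an $\HP$ structure in three steps, working in $\widetilde N=\HH^2\times\RR$.

\medskip
\noindent{\bf Over a face.} Call a function $h$ on $P\times\RR$ \emph{adapted} if $\kappa_P(h)=\ell^2A-\{\ell_P,h\}$ lies in $\Kil$. If $\det(\ell_P,\kappa)=c_P$, then $A-\ell^{-2}\kappa$ is closed and can be written as $d(h/\ell)$. So there is an adapted $h$ with $\kappa_P(h)=\kappa$, unique up to a multiple of $\ell_P$. Any two such $\kappa$ differ by an element of $\{\ell_P,\Lin\}$. Hence the adapted functions form a single coset of $\Lin$. They satisfy $\partial_\theta h=\ell>0$, and we declare them to be height functions. By \eqref{eq:cp}, they are linear along the strands over each edge.

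\medskip
\noindent{\bf Across a wall.} Let $q\notin\Sigma$ lie on a wall, and let $h$ be adapted over $P$. By \eqref{eq:jump} and (E2), there is an adapted function over $P'$ for which \eqref{eq:wall} holds. The forms $\{n,\mu_j\}$ pull back to zero on the wall. So exactly one such function agrees with $h$ on the wall, and we take it as the continuation of $h$ at $q$.

By \eqref{eq:bend}, continuation commutes with adding linear functions. It is also symmetric in $P$ and $P'$. It therefore defines an $\HP$ structure near $q$. When $q$ moves up past strand $j$, the function $\mu_j$ increases by $\ell$. This adds $-\{\ell_{P'},\omega_jn\}$ to $\kappa_{P'}$, and hence adds $\omega_jn$ to the continuation. This is the model \eqref{eq:model}.

\medskip
\noindent{\bf Around a vertex.} Let $q$ lie over a vertex $v$. Start with an adapted function $h$ such that $h(q)=0$. Continue it once around $v$, crossing each wall near $q$. If a strand $i$ passes through $q$, cross its two walls just above it. All the functions obtained agree on the fiber over $v$. We return with $h+f$, where $f\in\Lin$ and $f(v)=0$. So the total change in the covector $\kappa_v$ is $-\ell(v)\,df_v$.

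On the other hand, by \eqref{eq:wall}, each crossing of the line of strand $j$ contributes
\begin{equation}\label{eq:vertex}
-\omega_j\mu_j(v)\,dn_v=\omega_j\,\ell(v)\big(\theta_{qj}-\tfrac12\big)\,dn_v,
\end{equation}
where $\theta_{qj}\in[0,1)$ is the fractional part of $\theta(q)-\theta_j(v)$. Each line is crossed twice, with opposite signs of $n$, so the contributions cancel. Thus $df_v=0$ and $f=0$. We obtain a single continuous function $h$ near $q$, and $(x,h)$ is a chart if $q\notin\Sigma$.

If $q$ lies on strand $i$, then $(x,h)$ is a model \eqref{eq:model} exactly when the height $f_i$ of that strand has no corner at $v$. Pass from its incoming edge to its outgoing edge through the faces on the left. Every other line through $v$ is crossed once, with $dn(\dot g)=\sin\alpha_{ij}$. By \eqref{eq:vertex}, $\kappa(\dot g)$ increases by $J_i(v)$. By \eqref{eq:cp}, $f_i'$ is continuous at $v$ if and only if (E3) holds.

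\medskip
The construction is equivariant. An equilibrium therefore defines an $\HP$ cone structure on $(N,\Sigma,\omega)$. It is balanced, by Proposition~\ref{prop:wall} with $B_P=\ell^2A$.

Conversely, take a balanced structure. Since $\Pi$ is not solvable, we are in case (S), and Lemma~\ref{lem:necessary} applies. Choose a continuous section of $\widehat N$ that is smooth over each face. Let $\theta$ be the height above this section divided by $\ell$. This gives coordinates \eqref{eq:action}. Put $A=\ell^{-2}B_P$ over $P$. By Proposition~\ref{prop:wall} this is a connection, and \eqref{eq:cp} and \eqref{eq:jump} give (E1) and (E2). The adapted functions and their continuations are the height functions of the given structure. Its strands have no corners, so (E3) holds.
\end{proof}

\begin{Example}
Let $S$ be a closed oriented surface and $N=S\times\RR/\ZZ$. Place two weighted multicurves that fill $S$ at the levels $\theta=0$ and $\theta=\frac12$, and take $A=d\theta$. Every term in (E1)--(E3) vanishes. This recovers the existence of transitions on the closed examples of \cite{Dia23}.
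\end{Example}

\section{Hyperbolic and AdS manifolds that collapse onto a two-orbifold}\label{s:exist}

In this section we prove Theorem~\ref{thm:seifert}. By Theorem~\ref{thm:equilibrium} and its proof, it suffices to find an equilibrium in the homotopy classes of the $K_i$. Give $S$ the minimizing metric and fix coordinates \eqref{eq:action}. The curves $K_i$ and any equivariant connection form an initial configuration. We consider all configurations obtained from it by adding real functions $\zeta_j$ to the $\theta_j$ and a one-form $\beta$ to $A$, equivariantly.

\subsection{Minimizing the energy}

Working in the cover $N'\to S'$ of Section~\ref{s:lengths}, define
\[
E=\frac14\int_{S'}\ell^3F^2\,\area+\frac12\sum_j\omega_j\int\ell^2A(\dot\Sigma_j)^2\,ds
+\frac12\sum_v\sum_{\{i,j\}}\omega_i\omega_j\,\ell(v)\sin\alpha_{ij}\,\big(\theta_{ij}-\tfrac12\big)^2.
\]
The first sum runs over the components of the lifted curves. The last runs over the vertices of $S'$ and the unordered pairs of strands over each. It is continuous, because $(\theta-\frac12)^2$ has the same value at $0$ and at $1$.

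\begin{Lemma}\label{lem:min}
The energy attains its minimum, and every minimizer satisfies (E1).
\end{Lemma}

\begin{proof}
Record the values of the $\zeta_j$ at the vertices of $S'$ and the integrals of $\beta$ over the edges in a vector $X\in\RR^m$. The group $\Delta$ acts on $\RR^m$ by signed permutations, and $X$ lies in the fixed subspace $\mathcal V$, which is rational. Consider the integrals of $dA$ over the faces and of $A$ over the pieces of strands over the edges. They form a vector $TX+X_0$, where $T$ is an integer matrix. By Cauchy--Schwarz,
\[
\int_P\ell^3F^2\geq\frac{(\int_PF)^2}{\int_P\ell^{-3}},\qquad
\int_e\ell^2A(\dot\Sigma_j)^2\geq\frac{(\int_eA(\dot\Sigma_j))^2}{\int_e\ell^{-2}}.
\]
Hence $E\geq Q(TX+X_0)+U(X)$, with equality exactly when (E1) holds. Here $Q$ is a positive definite quadratic form, and the vertex term $U$ is continuous, nonnegative and $\ZZ^m$-periodic.

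Every $X\in\mathcal V$ comes from a configuration satisfying (E1). To see this, choose $\beta$ along the edges with the required integrals. On each face, let $dA$ be the multiple of $\ell^{-3}\area$ with the required integral. By Stokes' formula, any primitive can be corrected by an exact form so as to have the chosen pullbacks to the edges. Then find $\zeta_j$ by integrating along each edge. All these conditions are affine, so averaging over $\Delta$ makes the result equivariant.

The function $Q(TX+X_0)+U(X)$ on $\mathcal V$ is invariant under $\ZZ^m\cap\mathcal V\cap\ker T$, which is a cocompact lattice in $\mathcal V\cap\ker T$. It is proper on the quotient by this lattice, so it attains its minimum.
\end{proof}

\subsection{Placement of the strands}\label{s:embedded}

\begin{Lemma}\label{lem:cross}
In a minimizer, strands over distinct lines are disjoint, and (E2) and (E3) hold.
\end{Lemma}

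\begin{proof}
Suppose that strands $i,j$ over distinct lines meet over a vertex $v$. Since $\Delta$ acts freely on $N'$, the two branches correspond to distinct points of the circles parametrizing $\Sigma$. So there is an equivariant variation $\zeta$ with $\zeta_i(v)\neq\zeta_j(v)$. Near $\theta=0$, the periodic extension of $(\theta-\frac12)^2$ equals $\frac14-|\theta|+\theta^2$. Along the variation $t\zeta$, the energy is therefore a smooth function of $t$ minus $C|t|$, with $C>0$. It cannot have a minimum at $t=0$.

It follows that $E$ is differentiable at the minimizer. It is also defined for non-equivariant variations on $N'$, and it is $\Delta$-invariant. By averaging, its first variation vanishes in every direction $(\zeta,\beta)$. That variation is
\[
\sum_Pc_P\int_Pd\beta+\sum_j\omega_j\int p_j\,(\beta+d\zeta_j)+\sum_v\sum_i\omega_iJ_i(v)\zeta_i(v).
\]
The coefficient of $\int_e\beta$ is $c_P-c_{P'}+\sum\omega_jp_j$. The coefficient of $\zeta_i(v)$ is $\omega_i$ times the difference between $J_i(v)$ and the jump of $p_i$. Their vanishing is (E2) and (E3).
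\end{proof}

The energy does not see collisions between strands over the same line. We remove these by rearrangement.

\begin{Lemma}\label{lem:parallel}
Some minimizer is embedded.
\end{Lemma}

\begin{proof}
Work in $\widetilde N=\HH^2\times\RR$. The lifted strands over a given line all come from one component, because the geodesics are distinct. In the initial configuration they are disjoint, because $K_i$ is simple in its vertical surface. Label them by $\ZZ$ in increasing order, so that $\theta_{j+r}=\theta_j+1$ for some $r$. An element $\gamma\in\Pi$ acts on labels by $j\mapsto\epsilon(\gamma)j+\text{const}$. Keep these labels in a minimizer.

At each point of the line, let $(\theta_j^*)$ be the nondecreasing rearrangement of $(\theta_j)$, normalized by $\sum_{j=1}^r\theta_j^*=\sum_{j=1}^r\theta_j$. It exists and is unique, since the two sums always agree modulo $1$ and shifting the labels changes the first by $1$. It is continuous, and by uniqueness it is equivariant. Over an edge,
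\begin{equation}\label{eq:gap}
(\theta_j-\theta_{j'})'=(p_j-p_{j'})/\ell^2,
\end{equation}
so two strands either coincide there or meet at most once. Hence the $\theta_j^*$ are piecewise smooth. Strands over one line have equal weights, so the rearrangement does not change the energy. We may therefore assume that our minimizer satisfies $\theta_j\leq\theta_{j+1}$.

Suppose that $\theta_{j+1}-\theta_j$ vanishes at a point. If that point is a vertex, then $p_j$ and $p_{j+1}$ have the same jump there, by (E3). In any case the nonnegative function $\theta_{j+1}-\theta_j$ is differentiable at its zero, so its derivative vanishes. By \eqref{eq:gap}, it is zero on the adjacent edges, and then on the whole line. So two different lifts of $\Sigma_i$ have the same image. The stabilizer of this image in $\Pi$ acts freely and properly on a line, so it is infinite cyclic. It properly contains a conjugate of $\langle K_i\rangle$. Thus $K_i$ is a proper power, contrary to assumption.
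\end{proof}

By Lemmas~\ref{lem:min} and~\ref{lem:cross}, an embedded minimizer is an equilibrium. This proves Theorem~\ref{thm:seifert}. \qed

\medskip
Conversely, by Lemma~\ref{lem:necessary}, the singular knot of any transition on $N$ is a simple closed curve, transverse to the fibers, in the vertical surface over a filling geodesic. If $S$ is orientable, the stabilizer of a line acts on the labels of the lifted strands by translations. The class of the knot generates the kernel of this action, so it is not a proper power. This justifies the remark after Theorem~\ref{thm:seifert}.

\section{Anosov torus bundles}\label{s:sol}

We prove Theorem~\ref{thm:sol}. Here $\Pi$ is solvable, so every $\HP$ cone structure falls under case (T) of Proposition~\ref{prop:foliation}. Since $d=0$, condition \eqref{eq:star} is empty and every such structure belongs to a transition. It remains to decide which links carry one. We use the coordinates of (T), scaled so that $\RR^2/\Lambda$ has area one, and we take strands in $\widetilde N$.

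\subsection{The singular locus consists of closed orbits}

A strand projects onto the axis of an element of $\rho_0(\Pi)$. So it is a graph $\eta=\eta(y)$ in a plane $\{\xi=\xi_0\}$. Suppose that this plane contains two strands, and choose two adjacent ones. The open strip between them misses the singular locus, so it carries a height function. The difference of the heights of the two strands is then a positive solution of $f''=f$ along the axis. It is periodic, because the stabilizer of the plane is cyclic and each strand is invariant under a subgroup of finite index. This is impossible.

So the plane contains just one strand. Its stabilizer also preserves a unique line $\{(\xi_0,\eta_0)\}\times\RR_{>0}$, which covers a closed orbit. Linear interpolation in $\eta$ is an equivariant isotopy from the strands to these lines.

\subsection{Construction of the half-pipe structure}

Let $\Sigma$ be a union of closed orbits. Its strands are $\{a\}\times\RR_{>0}$, where $a=(\xi_a,\eta_a)$ ranges over a discrete set $Z\subset\mathbb Q\Lambda$. Let $\omega_a$ be the weight of the strand through $a$, and put $\Omega=\sum_{a\in Z/\Lambda}\omega_a$.

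Proposition~\ref{prop:local}, with $d=0$, gives a representation into $G_{\HP}$ with $u=\sigma\omega$. An equivariant lift $(D_0,h)$ of $D_0$ to half-pipe space is a section of an affine line bundle over $M$. Each peripheral group preserves a line over the axis of $\rho_0(b_i)$. So near $\Sigma_i$ this bundle is the one given by the model \eqref{eq:model}, with $f=0$.

Using a partition of unity, choose a section with the following properties. Its local representatives $h$, which are defined up to $\Lin$, are continuous and have a continuous derivative $\partial_\eta h$. Near a strand, it is represented by a function $h^\uparrow$ off the lower half-plane and by $h^\uparrow-\omega_an_+$ off the upper one. Here $h^\uparrow$ has the same regularity on a full neighborhood of the strand, and vanishes on the strand. These conditions can be met locally and are preserved by convex combinations.

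The function $\varphi=y^{-1}\partial_\eta h$ is well defined and continuous on $N$. If $\varphi>0$, then the maps $(D_0,h)$ are the charts of an $\HP$ cone structure on $(N,\Sigma,\omega)$. We are free to add to $h$ any smooth function $\psi$ that vanishes on the strands and satisfies $\psi\circ\gamma=\epsilon(\gamma)\psi$.

\begin{Lemma}
The mean $\bar\varphi(y)$ of $\varphi$ over the torus at level $y$ equals $\Omega/2$.
\end{Lemma}

\begin{proof}
The space $y\Lin$ is spanned by $1$, $\xi$ and $\xi^2+y^2$. It is killed by the operator $\mathcal D=\partial_\xi^2-y^{-1}\partial_y$. So $\Theta=\mathcal D(yh)$ is a well defined $\Lambda$-periodic distribution off the strands. Near the strand through $a$ we have $yn=\xi-\xi_a$, and we extend $\Theta$ by the formula
\[
\Theta=\mathcal D(yh^\uparrow)-\omega_a\,\delta(\xi-\xi_a)\,\mathbf 1_{\eta<\eta_a}.
\]
Then $\partial_\eta\Theta=\mathcal D(y^2\varphi)+\sum_a\omega_a\delta(\xi-\xi_a)\delta(\eta-\eta_a)$. Integration over $\RR^2/\Lambda$ gives $y^{-1}(y^2\bar\varphi)'=\Omega$. Hence $\bar\varphi=\Omega/2+Cy^{-2}$. Since $\varphi$ is bounded, $C=0$.
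\end{proof}

Let $\Xi_t$ be the flow of the vector field $\Xi=y^{-1}\partial_\eta$, and put
\[
\psi_1=\frac1{2T}\int_{-T}^T\int_0^t\varphi\circ\Xi_s\,ds\,dt,\qquad\text{so that}\qquad
\varphi+\Xi\psi_1=\frac1{2T}\int_{-T}^T\varphi\circ\Xi_t\,dt.
\]
The function $\psi_1$ has the required equivariance, because $\gamma_*\Xi=\epsilon(\gamma)\Xi$. On each torus the flow is linear with irrational slope. So the right side converges to $\Omega/2$ as $T\to\infty$, uniformly on the compact manifold $N$. Fix $T$ so that it exceeds $\Omega/4$ everywhere. After smoothing $\psi_1$ equivariantly, this still holds.

It remains to correct the values on the strands. Let $\chi$ be an even bump function with $\chi(0)=1$, and put
\[
\psi_2=-\sum_{a\in Z}\psi_1(a,y)\,\chi\Big(\frac{\xi-\xi_a}{\varepsilon y}\Big)\,\chi\Big(\frac{y(\eta-\eta_a)}R\Big).
\]
This function is equivariant. Choose $R$ so large that the $\Xi$-derivative of each term is less than $\Omega/4$ in absolute value. Distinct points of $\mathbb Q\Lambda$ have distinct $\xi$-coordinates. By cocompactness, the terms therefore have disjoint supports when $\varepsilon$ is small. Now $\psi=\psi_1+\psi_2$ vanishes on the strands, and $\varphi+\Xi\psi>0$. This proves Theorem~\ref{thm:sol}. \qed

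\subsection{Proof of Theorem~\ref{thm:manifolds}}

Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{prop:foliation}. Assume (3). For a torus bundle, apply Theorem~\ref{thm:sol} to one closed orbit.

For a Seifert manifold, take a closed geodesic that fills the surface $S'$ and project it to $S$. Let $g$ be a lift. If the stabilizer of $g$ in $\Gamma$ is cyclic, the vertical surface is a circle bundle over a circle, and we let $K$ be a section. Otherwise, since $\Gamma$ contains no reflections, the stabilizer is generated by two half-turns. The vertical surface is then a union of two fibered M\"obius bands, and we let $K$ cross each of them once. In both cases the image of $K$ generates a maximal cyclic subgroup of $\Gamma$. So $K$ is not a proper power, and Theorem~\ref{thm:seifert} applies. \qed

\section{Flexibility and failure of regeneration}\label{s:flex}

\begin{proof}[Proof of Corollary~\ref{cor:flex}]
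Among closed hyperbolic two-orbifolds without mirrors, the rigid ones are exactly the spheres with three cone points. So the manifolds in the first sentence of the corollary are those with $d=0$. For them, condition \eqref{eq:star} is empty.

Suppose that $d>0$. By Theorem~\ref{thm:manifolds}, $N$ has a balanced structure singular along a knot. Let $z$ be its cocycle, and let $w$ be a cocycle on $\Pi$ with nonzero class in $H^1(N;\g)$. Consider the representations $(1+\sigma(z+tw))\rho_0$. The image of the meridian does not depend on $t$. It fixes pointwise the vertical plane over the axis of $\rho_0(b_1)$, and this plane contains the invariant line of the longitude. By Proposition~\ref{prop:open}, for small $t$ these representations are holonomies of $\HP$ cone structures, all with the same infinitesimal cone angle. They have $\tau_1=\tau_*+t\,d\tau(w)$, with $d\tau(w)\neq0$. So for $t\neq0$ they violate \eqref{eq:star}, and hence every condition of Theorem~\ref{thm:regen}.
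\end{proof}

For a knot, Proposition~\ref{prop:local} and \eqref{eq:critical} give $\dim H^1(\pi_1M,\g)=1+d$. Danciger's hypothesis is therefore equivalent to $d=0$. When it fails, the holonomies of the $\HP$ cone structures with given $\rho_0$ and given angle fill an open subset of an affine space of dimension $d$, and at most one of them regenerates.

Danciger observed a failure of hyperbolic regeneration in one cusped example \cite[\S6]{Dan13}. There the deformed $\HP$ structures do regenerate to $\AdS$ structures on the smooth part. This is consistent with the symmetry in Theorem~\ref{thm:regen}, because those $\AdS$ structures are not required to have tachyon singularities.

\small
\begin{thebibliography}{HPS01}

\bibitem[Ban88]{Ban88} V.~Bangert, \emph{Mather sets for twist maps and geodesics on tori}, Dynamics Reported \textbf{1} (1988), 1--56.

\bibitem[BF20]{BF20} T.~Barbot and F.~Fillastre, \emph{Quasi-Fuchsian co-Minkowski manifolds}, In the Tradition of Thurston, Springer, 2020.

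\bibitem[Bon88]{Bon88} F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem[Bon05]{Bon05} F.~Bonahon, \emph{Kleinian groups which are almost Fuchsian}, J. Reine Angew. Math. \textbf{587} (2005), 1--15.

\bibitem[BS12]{BS12} F.~Bonsante and J.-M.~Schlenker, \emph{Fixed points of compositions of earthquakes}, Duke Math. J. \textbf{161} (2012), 1011--1054.

\bibitem[Car84]{Car84} Y.~Carri\`ere, \emph{Flots riemanniens}, Ast\'erisque \textbf{116} (1984), 31--52.

\bibitem[Dan13]{Dan13} J.~Danciger, \emph{A geometric transition from hyperbolic to anti-de Sitter geometry}, Geom. Topol. \textbf{17} (2013), 3077--3134. Section numbers refer to arXiv:1302.5687.

\bibitem[Dan14]{Dan14} J.~Danciger, \emph{Ideal triangulations and geometric transitions}, J. Topol. \textbf{7} (2014), 1118--1154.

\bibitem[Dia23]{Dia23} F.~Diaf, \emph{Transition of convex core doubles from hyperbolic to Anti-de Sitter geometry}, arXiv:2307.14905 (2023).

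\bibitem[Eps84]{Eps84} D.~B.~A.~Epstein, \emph{Transversely hyperbolic 1-dimensional foliations}, Ast\'erisque \textbf{116} (1984), 53--69.

\bibitem[Gol84]{Gol84} W.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem[Gol86]{Gol86} W.~Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem[Hod86]{Hod86} C.~Hodgson, Ph.D. thesis, Princeton University, 1986.

\bibitem[HPS01]{HPS01} M.~Heusener, J.~Porti and E.~Su\'arez, \emph{Regenerating singular hyperbolic structures from Sol}, J. Differential Geom. \textbf{59} (2001), 439--478.

\bibitem[Ker83]{Ker83} S.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983), 235--265.

\bibitem[Koz16]{Koz16} K.~Kozai, \emph{Hyperbolic structures from Sol on pseudo-Anosov mapping tori}, Geom. Topol. \textbf{20} (2016), 437--468.

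\bibitem[Mes07]{Mes07} G.~Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata \textbf{126} (2007), 3--45.

\bibitem[Por13]{Por13} J.~Porti, \emph{Regenerating hyperbolic cone 3-manifolds from dimension 2}, Ann. Inst. Fourier \textbf{63} (2013), 1971--2015.

\bibitem[Ser05]{Ser05} C.~Series, \emph{Limits of quasi-Fuchsian groups with small bending}, Duke Math. J. \textbf{128} (2005), 285--329.

\bibitem[Thu80]{Thu80} W.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\bibitem[Wei64]{Wei64} A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. \textbf{80} (1964), 149--157.

\bibitem[Wol87]{Wol87} S.~Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. \textbf{25} (1987), 275--296.

\bibitem[Wol12]{Wol12} M.~Wolf, \emph{The Weil--Petersson Hessian of length on Teichm\"uller space}, J. Differential Geom. \textbf{91} (2012), 129--169.

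\end{thebibliography}

\end{document}
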